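\documentclass[final,twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\He}{^{\mathsf{H}}}
\newcommand{\Tp}{^{\mathsf{T}}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
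\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tB}{\widetilde{\mathbf{B}}}
\newcommand{\tC}{\widetilde{\mathbf{C}}}

\title{Deterministic Equivalents for Polynomial Expansion Precoding: A Short Proof by Rotational Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Truncated polynomial expansion (TPE) precoding lets a massive multiple-input multiple-output (MIMO) base station suppress interference without inverting a matrix. Its design rests on a theorem of M\"uller, Kammoun, Bj\"ornson, and Debbah, which gives deterministic equivalents of the signal and interference powers under transmit correlation, imperfect channel knowledge, and unequal power allocation. The original proof expands a weighted product of two resolvents term by term, and it imports a one-resolvent law and a variance estimate.

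We give a short, self-contained proof of the full theorem. The channel estimates of the interfering users can be rotated among each other without changing their distribution or the resolvent, so asymptotically only the sum of their power weights matters. Once the weights are equal, the product of two resolvents is a divided difference of a single one. The argument quotes no limit theorem for random matrices, and it gives convergence of all derivatives, uniformly over the users. It also expresses the optimal polynomial coefficients through two scalar sequences.
\end{abstract}

\section{Introduction}

A base station with a large antenna array can serve many users on the same time-frequency resource by linear precoding \cite{Marzetta}. Regularized zero-forcing (RZF) \cite{Peel} controls the resulting interference well, but it calls for a new matrix inverse whenever the channel changes. Truncated polynomial expansion (TPE), a technique from multi-user detection \cite{Moshavi}, puts a matrix polynomial of low degree in place of the inverse \cite{Zarei,MKBD}. To fix the coefficients of this polynomial in advance, one needs a deterministic approximation of the signal-to-interference-and-noise ratio (SINR).

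M\"uller \emph{et al.} \cite{MKBD} obtained such an approximation for the single-cell downlink with a common transmit covariance, imperfect channel state information (CSI), and unequal power weights. Their main result \cite[Theorem~5]{MKBD} describes two functionals that generate the signal and interference powers for all polynomial degrees at once. The interference functional is the hard one, because it contains two resolvents with the power allocation between them. In \cite{MKBD} it is split into four terms, which are reduced to a two-resolvent trace \cite[Lemma~15]{MKBD}. The mean of that trace is expanded again, until two terms cancel and a linear equation for the limit emerges. The one-resolvent law and a variance bound are taken from \cite{Hachem}.

Related analyses follow similar lines. RZF, which corresponds to two equal resolvent parameters, is treated in \cite{Wagner} for user-dependent covariances. The TPE analyses in \cite{Kammoun,Sifaou} also involve two-resolvent computations, and \cite{Sifaou} invokes the technique of \cite[Lemma~15]{MKBD}. Simpler derivations exist for other models. Zarei \emph{et al.} \cite{Zarei} apply free probability to uncorrelated antennas. Benzin \emph{et al.} \cite{Benzin} use uplink-downlink duality, with a known channel and a polynomial in the power-weighted Gram matrix. Recently, Stark and D\"ornemann \cite{Stark} reduced two-resolvent traces to divided differences for general entry distributions. Their traces carry no user-dependent weights, and their proof relies on averaging bounds for leave-one-out quadratic forms.

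In this paper, we prove the theorem of \cite{MKBD} under its original assumptions, without expanding any product of two resolvents. First, the vector of interference amplitudes seen by a user has a rotationally invariant law, so the power weights can be replaced by their mean. Second, with equal weights, the total received power is exactly a divided difference of a form in one resolvent. The interference is what remains after the signal is subtracted. The limit of the one-resolvent form is derived in a few lines, and the same argument gives the transmit power.

The individual tools are known. Isotropy of the eigenvectors of the Gram matrix was used for RZF in \cite{Peel} and for quantized precoding in \cite{Wu}. The divided difference is the resolvent identity, used in the same way in \cite{Stark}. Our one-resolvent step is a version of the classical rank-one argument \cite{MP,SB}, and our passage to derivatives is a real-variable form of the Montel argument in \cite{MKBD}. The contribution is the observation that rotating only the interfering users reduces the whole theorem to these elementary facts.

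\subsection{Notation}

Vectors and matrices are set in bold. We write $(\cdot)\Tp$, $(\cdot)\He$, and $(\cdot)^*$ for transpose, conjugate transpose, and conjugate, $\|\cdot\|$ for the Euclidean or spectral norm, and $\preceq$ for the semidefinite order. The $i$th coordinate vector is $\be_i$. For a function $g$ of one variable and $t\neq u$, we set
\[
\Delta g=\frac{g(u)-g(t)}{t-u}.
\]
Most quantities depend on the number $M$ of antennas, and \emph{bounded} means bounded uniformly in $M$ and in any other index. The relation $a_k\simeq b_k$ means that $\max_k|a_k-b_k|\to0$ almost surely (a.s.) as $M\to\infty$. It is preserved by averaging over $k$. For a.s.\ bounded quantities, it is also preserved by sums, products, and quotients with denominators at least one.

\section{System Model}

This section recalls the setting of \cite{MKBD}.

\subsection{Transmission Model}

A base station with $M$ antennas serves $K$ single-antenna users through a precoding matrix $\bG=[\bg_1\,\ldots\,\bg_K]$. The data symbols are independent with unit variance, and the noise variance is $\sigma^2>0$. User $k$, with channel $\bh_k\in\C^M$, then has
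\[
\mathrm{SINR}_k=\frac{|\bh_k\He\bg_k|^2}{\sum_{j\neq k}|\bh_k\He\bg_j|^2+\sigma^2}.
\]
The base station knows only estimates $\widehat{\bh}_k$ of the channels.

\begin{assumption}\label{as:channel}
For some $\tau\in[0,1]$,
\[
\bh_k=\bPhi^{\frac12}\bz_k,\qquad
\widehat{\bh}_k=\bPhi^{\frac12}\big(\sqrt{1-\tau^2}\,\bz_k+\tau\bv_k\big).
\]
All $\bz_k$ and $\bv_k$ are independent $\CN(\mathbf{0},\bI_M)$ vectors. The covariance matrix $\bPhi$ is deterministic and nonzero, and $\|\bPhi\|$ is bounded.
\end{assumption}

\begin{assumption}\label{as:regime}
The number of users $K=K(M)$ satisfies $0<\liminf K/M\le\limsup K/M<\infty$.
\end{assumption}

Neither $K/M$ nor the spectrum of $\bPhi$ is required to converge.

\subsection{TPE Precoding}

It is convenient to normalize the channels and their estimates:
\[
\br_k=\frac{\bh_k}{\sqrt K},\quad
\vf_k=\frac{\widehat{\bh}_k}{\sqrt K},\quad
\bF=[\vf_1\,\ldots\,\vf_K],\quad
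\bS=\bF\bF\He .
\]
The TPE precoder of fixed order $J$, with coefficient vector $\bw=[w_0\,\ldots\,w_{J-1}]\Tp$, is
\begin{equation}\label{eq:tpe}
\bG=\sum_{\ell=0}^{J-1}w_\ell\,\bS^\ell\,\bF\bP^{\frac12}.
\end{equation}

\begin{assumption}\label{as:power}
The matrix $\bP=\mathrm{diag}(p_1,\ldots,p_K)$ is deterministic, and the numbers $Kp_k$ are positive and bounded.
\end{assumption}

\section{Analysis and Optimization of TPE Precoding}

For $t,u\ge0$, let $\bQ(t)=(\bI_M+t\bS)^{-1}$. In our normalization, the three functionals of \cite{MKBD} are\footnote{The displayed definition of $Z_{k,M}$ in \cite{MKBD} omits a conjugate transpose. We use the form that appears in the proof there.}
\begin{align*}
X_{k,M}(t,u)&=\br_k\He\bQ(t)\vf_k\vf_k\He\bQ(u)\br_k,\\
Z_{k,M}(t,u)&=K\,\br_k\He\bQ(t)\bF\bP\bF\He\bQ(u)\br_k,\\
Y_M(t,u)&=\tr\big(\bQ(t)\bF\bP\bF\He\bQ(u)\big).
\end{align*}
They generate the signal power, the total received power, and the transmit power. The interference is generated by
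\[
I_{k,M}=Z_{k,M}-Kp_kX_{k,M}.
\]

On the deterministic side, let $\delta(t)$ be the positive solution of
\begin{equation}\label{eq:delta}
\delta(t)=\frac1K\tr\big(\bPhi\bT(t)\big),\quad
\bT(t)=\Big(\bI_M+\frac{t\bPhi}{1+t\delta(t)}\Big)^{-1}.
\end{equation}
Its existence, uniqueness, and analyticity are shown in Appendix~\ref{app:det}. We abbreviate
\[
q(t)=1+t\delta(t),\qquad \eta(t)=\delta(t)/q(t),
\]
and define
\begin{align*}
\beta_M(t,u)&=\frac{\frac1K\tr\big(\bPhi\bT(u)\bPhi\bT(t)\big)}{q(t)q(u)-\frac{tu}{K}\tr\big(\bPhi\bT(u)\bPhi\bT(t)\big)},\\
\overline X_M(t,u)&=(1-\tau^2)\,\eta(t)\eta(u),\\
\overline b_M(t,u)&=\Big(\tau^2+\frac{1-\tau^2}{q(t)q(u)}\Big)\beta_M(t,u),\\
c_M(t,u)&=\frac{\frac1K\tr\big(\bPhi\bT(u)\bT(t)\big)}{q(t)q(u)}\big(1+tu\beta_M(t,u)\big).
\end{align*}
The following statement contains Theorem~5, Corollary~6, and the first part of Theorem~8 of \cite{MKBD}.

\begin{theorem}\label{th:main}
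Let Assumptions \ref{as:channel}--\ref{as:power} hold. Almost surely, for every $R>0$, the differences
\begin{equation}\label{eq:errors}
\begin{gathered}
X_{k,M}-\overline X_M,\qquad I_{k,M}-\tr(\bP)\,\overline b_M,\\
Y_M-\tr(\bP)\,c_M
\end{gathered}
\end{equation}
tend to zero as $M\to\infty$, uniformly over $k\le K$ and $(t,u)\in[0,R]^2$. The same holds for each of their partial derivatives.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The heart of the proof is the chain
\begin{align*}
I_{k,M}&\simeq\tr(\bP)\big(\br_k\He\bQ(t)\bS\bQ(u)\br_k-X_{k,M}\big)\\
&=\tr(\bP)\big(\Delta(\br_k\He\bQ\br_k)-X_{k,M}\big),
\end{align*}
valid for $t\ne u$. The first line is rotational invariance and the second is the resolvent identity. It also explains the form of $\beta_M$, which turns out to equal $\Delta\delta$.

To return to the precoder, let $\langle g\rangle$ denote the $J\times J$ matrix of coefficients of $(-t)^\ell(-u)^m$, $0\le\ell,m<J$, in the Taylor series of $g(t,u)$ at the origin. Put
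\begin{align*}
\bA_k&=Kp_k\langle X_{k,M}\rangle,& \bB_k&=\langle I_{k,M}\rangle,& \bC&=\langle Y_M\rangle,\\
\tA&=\langle\overline X_M\rangle,& \tB&=\langle\overline b_M\rangle,& \tC&=\langle c_M\rangle .
\end{align*}
Since $\bQ(t)=\sum_\ell(-t)^\ell\bS^\ell$ near $t=0$, the precoder \eqref{eq:tpe} has
\begin{equation}\label{eq:sinr}
\mathrm{SINR}_k=\frac{\bw\Tp\bA_k\bw^*}{\bw\Tp\bB_k\bw^*+\sigma^2},\quad
\tr(\bG\bG\He)=\bw\Tp\bC\bw^*.
\end{equation}
Finally, write $\delta(t)=\sum_n\delta_n(-t)^n$ and $\eta(t)=\sum_n\eta_n(-t)^n$ near $t=0$.

\begin{corollary}\label{cor:sinr}
Let Assumptions \ref{as:channel}--\ref{as:power} hold. The matrix $\tB$ is positive semidefinite, $\tC$ is positive definite, and
\begin{equation}\label{eq:hankel}
\begin{aligned}
{[\tA]}_{\ell,m}&=(1-\tau^2)\eta_\ell\eta_m,\qquad [\tC]_{\ell,m}=\eta_{\ell+m},\\
{[\tB]}_{\ell,m}&=\tau^2\delta_{\ell+m+1}+(1-\tau^2)(\eta_{\ell+m+1}-\eta_\ell\eta_m).
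\end{aligned}
\end{equation}
Entrywise, $\bA_k\simeq Kp_k\tA$, $\bB_k\simeq\tr(\bP)\tB$, and $\bC\simeq\tr(\bP)\tC$. Consequently, if $\bw$ is bounded, then $\tr(\bG\bG\He)\simeq\tr(\bP)\bw\He\tC\bw$ and
\[
\mathrm{SINR}_k\simeq\gamma_k(\bw):=\frac{Kp_k\,\bw\He\tA\bw}{\tr(\bP)\,\bw\He\tB\bw+\sigma^2}.
\]
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

\begin{remark}
Since $1/q=1-t\eta$, equation \eqref{eq:delta} gives, near $t=0$,
\[
\delta=\sum_{n\ge0}\frac{\tr(\bPhi^{n+1})}{K}(-t)^n(1-t\eta)^n,\qquad \eta=\delta(1-t\eta).
\]
Comparing coefficients yields $\delta_0,\eta_0,\delta_1,\eta_1,\ldots$ in turn. Hence \eqref{eq:hankel} needs only the numbers $\frac1K\tr(\bPhi^n)$ with $n\le2J$, and it can replace the matrix recursions and Leibniz formulas of \cite{MKBD}. Hankel formulas of this kind are familiar from the uplink; see \cite{Benzin}.
\end{remark}

\subsection{Optimization of the Polynomial Coefficients}

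Given a power budget $P_0>0$, the design problem is to maximize $\gamma_k(\bw)$ subject to
\begin{equation}\label{eq:budget}
\tr(\bP)\,\bw\He\tC\bw=P_0 .
\end{equation}
For completeness, we recover its solution \cite[Theorem~9]{MKBD}. Let $\bOm=\tB+\frac{\sigma^2}{P_0}\tC$, which is positive definite by Corollary~\ref{cor:sinr}, and let $\bet=[\eta_0\,\ldots\,\eta_{J-1}]\Tp$.

\begin{theorem}\label{th:opt}
Let $\lambda_{\max}$ be the largest eigenvalue of $\bOm^{-\frac12}\tA\bOm^{-\frac12}$, and let $\ba$ be an associated unit eigenvector. For every $k$, the maximum of $\gamma_k$ under \eqref{eq:budget} equals $Kp_k\lambda_{\max}/\tr(\bP)$ and is attained at
\[
\bw_{\rm opt}=\sqrt{\frac{P_0}{\tr(\bP)}}\;\frac{\bOm^{-\frac12}\ba}{\|\tC^{\frac12}\bOm^{-\frac12}\ba\|}.
\]
Moreover, $\lambda_{\max}=(1-\tau^2)\bet\Tp\bOm^{-1}\bet$, and $\bw_{\rm opt}$ can be taken proportional to $\bOm^{-1}\bet$.
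\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:opt}.
\end{IEEEproof}

\section{Conclusion}

The deterministic equivalents for single-cell TPE precoding follow from one symmetry and one identity. Rotational invariance removes the power allocation, and the resolvent identity then removes one of the two resolvents. The symmetry requires Gaussian channels with a common covariance, which is the setting of the original theorem. The argument does not directly cover the user-dependent covariances of \cite{Wagner} or the multi-cell model of \cite{Kammoun}.

\appendices

\section{Useful Lemmas}

\begin{lemma}[Quadratic forms]\label{lem:quad}
Suppose that $n/K$ and $K/n$ are bounded, that $k$ ranges over $O(K)$ indices, and that the $n\times n$ matrices $\bD_k$ have norms at most a fixed constant.
\begin{enumerate}
\item[(a)] If $\bx_k\sim\CN(\mathbf{0},\bI_n)$ is independent of $\bD_k$, then
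\[
\tfrac1n\bx_k\He\bD_k\bx_k\simeq\tfrac1n\tr(\bD_k).
\]
\item[(b)] Let $\bD_k$ be deterministic, and let $\bx_k,\by_k\in\C^n$ have a.s.\ bounded norms. If $(\bU\bx_k,\bU\by_k)$ has the same law as $(\bx_k,\by_k)$ for every unitary $\bU$, then
\[
\bx_k\He\bD_k\by_k\simeq\tfrac1n\tr(\bD_k)\,\bx_k\He\by_k .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We drop the index $k$ and let $\bz\sim\CN(\mathbf{0},\bI_n)$ be independent of $\bD$. By linearity, we may take $\bD$ Hermitian, with eigenvalues $\lambda_i$. Given $\bD$, the variable $\bz\He\bD\bz-\tr(\bD)$ is distributed as $\sum_i\lambda_i(|z_i|^2-1)$. The summands are independent and centered, so the sixth moment of the sum is $O(n^3)$. For each $\epsilon>0$, Markov's inequality gives
\begin{equation}\label{eq:tail}
\Prob\big(|\bz\He\bD\bz-\tr(\bD)|>\epsilon n\big)=O(n^{-3}).
\end{equation}
After a union bound over $k$, this is still summable in $M$. The Borel--Cantelli lemma proves (a).

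For (b), subtract a multiple of $\bI_n$ so that $\tr(\bD)=0$. Every fixed linear combination of $\bx$ and $\by$ has a unitarily invariant law, so by polarization we may take $\by=\bx$. Given $\bx\ne\mathbf{0}$, the direction $\bx/\|\bx\|$ is uniform on the sphere, as is $\bz/\|\bz\|$. Thus
\begin{multline*}
\Prob\big(|\bx\He\bD\bx|>2\epsilon\|\bx\|^2\big)\\
\le\Prob\big(|\bz\He\bD\bz|>\epsilon n\big)+\Prob\big(\|\bz\|^2<n/2\big),
\end{multline*}
which is $O(n^{-3})$ by \eqref{eq:tail}. We conclude as in (a).
\end{IEEEproof}

Apply part (a) to the stacked vectors $(\bz_k,\bv_k)\in\C^{2M}$. For $M\times M$ matrices $\bD_k$ that are independent of $(\bz_k,\bv_k)$ and have norms at most a fixed constant, we obtain
\begin{equation}\label{eq:forms}
\begin{aligned}
\vf_k\He\bD_k\vf_k&\simeq\br_k\He\bD_k\br_k\simeq\tfrac1K\tr(\bPhi\bD_k),\\
\br_k\He\bD_k\vf_k&\simeq\sqrt{1-\tau^2}\,\tfrac1K\tr(\bPhi\bD_k).
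\end{aligned}
\end{equation}

\begin{lemma}[Norm bounds]\label{lem:norm}
Almost surely, $\|\bF\|$ and $\|\br_k\|$ are bounded.
\end{lemma}
\begin{IEEEproof}
For $\br_k$, take $\bD_k=\bI_M$ in \eqref{eq:forms}. Next, $\bF=K^{-\frac12}\bPhi^{\frac12}\bN$, where $\bN$ has independent $\CN(0,1)$ entries. The unit sphere of $\C^n$ has a $\frac14$-net of at most $81^n$ points, and $\|\bN\|\le2\max|\bx\He\bN\by|$ over two such nets \cite[Ch.~4]{Vershynin}. Each $\bx\He\bN\by$ is $\CN(0,1)$. Hence $\Prob(\|\bN\|^2>20(M+K))\le(81e^{-5})^{M+K}$, which is summable.
\end{IEEEproof}

Call a sequence of smooth functions on $[0,R]$ or $[0,R]^2$ \emph{tame} if the derivatives of each order, including order zero, are bounded uniformly in $M$. Sums and products of tame sequences are tame, and so are quotients whose denominators stay away from zero.

\begin{lemma}[Convergence of derivatives]\label{lem:tame}
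If a tame sequence $E_M$ tends to zero on a dense subset of $[0,R]^2$, then $E_M$ and each of its partial derivatives tend to zero uniformly.
\end{lemma}
\begin{IEEEproof}
The $E_M$ have a common Lipschitz constant, so $\sup|E_M|\to0$. For $0<h\le R/2$, Taylor's formula with step $h$ or $-h$ gives $\sup|\partial_tE_M|\le\frac2h\sup|E_M|+Ch$, with $C$ independent of $M$ and $h$. Let $M\to\infty$ and then $h\to0$. The same applies to $\partial_uE_M$. Both derivatives are tame, so induction finishes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

\subsection{The Deterministic Functions}\label{app:det}

Let $\phi_1\ge\dots\ge\phi_M\ge0$ be the eigenvalues of $\bPhi$. After division by $1+t\delta$, equation \eqref{eq:delta} reads $\Psi(t,\delta)=0$, where
\[
\Psi(t,y)=\frac{y}{1+ty}-\frac1K\sum_{i=1}^M\frac{\phi_i}{1+ty+t\phi_i}.
\]
For $t,y\ge0$ we have $\partial_y\Psi\ge(1+ty)^{-2}$ and $\Psi(t,0)<0\le\Psi(t,\frac1K\tr(\bPhi))$. So there is exactly one positive root $\delta(t)$, and it is at most $\frac1K\tr(\bPhi)$. By the implicit function theorem, $\delta$ is real analytic on $[0,\infty)$, with $\delta'=-\partial_t\Psi/\partial_y\Psi$. On bounded subsets of $[0,\infty)^2$, each derivative of $\Psi$ is bounded uniformly in $M$. Repeated differentiation of the formula for $\delta'$ therefore shows that $\delta$ is tame.

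Put $s(t)=t/q(t)$, so that $\bT=(\bI+s\bPhi)^{-1}$ and $\mathbf{0}\preceq s\bPhi\bT\preceq\bI$. For $n=1,2$, let
\begin{equation}\label{eq:Gamma}
\Gamma_n=\frac{\tr\big(\bPhi^n\bT(t)\bT(u)\big)}{Kq(t)q(u)}
=\frac1K\sum_{i=1}^M\phi_i^n\psi_i(t)\psi_i(u),
\end{equation}
where $\psi_i(t)=1/(q(t)+t\phi_i)$. Then
\begin{equation}\label{eq:betac}
\beta_M=\frac{\Gamma_2}{1-tu\Gamma_2},\qquad c_M=\frac{\Gamma_1}{1-tu\Gamma_2}.
\end{equation}
The bound $s(t)\bPhi\bT(t)\preceq\bI$ gives $tu\Gamma_2\le s(u)\delta(u)=1-1/q(u)$. The denominators in \eqref{eq:betac} thus stay away from zero, and $\overline X_M$, $\overline b_M$, and $c_M$ are tame.

For $t\ne u$, we have $\bT(u)-\bT(t)=(s(t)-s(u))\bPhi\bT(t)\bT(u)$, that is,
\[
\Delta\bT=\frac{1+tu\,\Delta\delta}{q(t)q(u)}\,\bPhi\bT(t)\bT(u).
\]
Applying $\frac1K\tr(\bPhi\,\cdot)$ gives $\Delta\delta=(1+tu\,\Delta\delta)\Gamma_2$, so $\Delta\delta=\beta_M$. Applying $\frac1K\tr(\cdot)$ then gives the first identity below:
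\begin{equation}\label{eq:divided}
\begin{aligned}
\Delta\big(\tfrac1K\tr(\bT)\big)&=c_M,\\
\Delta\big(\tau^2\delta+(1-\tau^2)\eta\big)&=\overline b_M+\overline X_M .
\end{aligned}
\end{equation}
The second follows from $\Delta\eta=\big(\Delta\delta+\delta(t)\delta(u)\big)/\big(q(t)q(u)\big)$.

\subsection{One Resolvent}

We fix $t\ge0$, omit it from the notation, and show that
\begin{align}
\tfrac1K\tr(\bQ)&\simeq\tfrac1K\tr(\bT),\label{eq:one1}\\
\br_k\He\bQ\vf_k&\simeq\sqrt{1-\tau^2}\,\eta,\label{eq:one2}\\
\br_k\He\bQ\br_k&\simeq\tau^2\delta+(1-\tau^2)\eta.\label{eq:one3}
\end{align}
Let $\bF_k$ be $\bF$ without its $k$th column. The matrix $\bQ_k=(\bI+t\bF_k\bF_k\He)^{-1}$ is independent of $(\bz_k,\bv_k)$, and the Sherman--Morrison formula states that
\begin{equation}\label{eq:SM}
\bQ=\bQ_k-\frac{t\,\bQ_k\vf_k\vf_k\He\bQ_k}{1+t\,\vf_k\He\bQ_k\vf_k},\quad
\bQ\vf_k=\frac{\bQ_k\vf_k}{1+t\,\vf_k\He\bQ_k\vf_k}.
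\end{equation}
The difference $\bQ_k-\bQ$ has rank and norm at most one. We may therefore replace $\bQ_k$ by $\bQ$ in the normalized traces that come from \eqref{eq:forms}.

Put $\widehat\delta=\frac1K\tr(\bPhi\bQ)$ and $\widehat s=t/(1+t\widehat\delta)$. For deterministic $\bD$ of bounded norm, \eqref{eq:forms} and \eqref{eq:SM} give
\[
t\,\vf_k\He\bD\bQ\vf_k\simeq\widehat s\,\tfrac1K\tr(\bPhi\bD\bQ).
\]
Average over $k$ and use $t\bQ\bS=\bI-\bQ$. The result is
\begin{equation}\label{eq:test}
\tfrac1K\tr(\bD)\simeq\tfrac1K\tr\big((\bI+\widehat s\bPhi)\bD\bQ\big).
\end{equation}
Now $(\bI+\widehat s\bPhi)\bT=\bI+(\delta-\widehat\delta)\,\widehat s s\,\bPhi\bT$. With $\bD=\bT\bPhi$, relation \eqref{eq:test} becomes
\[
(\delta-\widehat\delta)(1-\theta)\simeq0,\qquad
\theta=\widehat s s\,\tfrac1K\tr(\bPhi\bT\bPhi\bQ).
\]
Since $s\bPhi\bT\bPhi\preceq\bPhi$, we have $1-\theta\ge1-\widehat s\,\widehat\delta=1/(1+t\widehat\delta)$. As $\widehat\delta\le\frac1K\tr(\bPhi)$ is bounded, it follows that $\widehat\delta\simeq\delta$. Taking $\bD=\bT$ in \eqref{eq:test} now gives \eqref{eq:one1}.

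By \eqref{eq:forms}, we also have $\vf_k\He\bQ_k\vf_k\simeq\br_k\He\bQ_k\br_k\simeq\delta$ and $\br_k\He\bQ_k\vf_k\simeq\sqrt{1-\tau^2}\,\delta$. Substitution in \eqref{eq:SM} gives \eqref{eq:one2} and $\br_k\He\bQ\br_k\simeq\delta-(1-\tau^2)t\delta\eta$. This is \eqref{eq:one3}, because $t\delta\eta=\delta-\eta$.

\subsection{Two Resolvents}

Fix $t\ne u$. By \eqref{eq:one2}, $X_{k,M}\simeq\overline X_M$. For the other two functionals we use the resolvent identity
\begin{equation}\label{eq:resolvent}
\bQ(t)\bS\bQ(u)=\Delta\bQ .
\end{equation}

Let $\bP_k$ be $\bP$ without its $k$th row and column, and let $\bx_k(t)=\bF_k\He\bQ(t)\br_k\in\C^{K-1}$. Then
\[
I_{k,M}=\bx_k(t)\He(K\bP_k)\,\bx_k(u).
\]
Replace $\bF_k$ by $\bF_k\bU\He$, where $\bU$ is a fixed unitary matrix. The columns of $\bF_k$ are i.i.d.\ circular Gaussian vectors, independent of $(\vf_k,\br_k)$, so the joint law of $(\bF_k,\vf_k,\br_k)$ is unchanged. The matrix $\bS=\bF_k\bF_k\He+\vf_k\vf_k\He$ does not change at all. The pair $(\bx_k(t),\bx_k(u))$ thus becomes $(\bU\bx_k(t),\bU\bx_k(u))$, so its law is unitarily invariant. Its norms are a.s.\ bounded by Lemma~\ref{lem:norm}, and $\frac{1}{K-1}\tr(K\bP_k)=\tr(\bP)+O(1/K)$. Lemma~\ref{lem:quad}(b) yields
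\begin{align*}
I_{k,M}&\simeq\tr(\bP)\,\bx_k(t)\He\bx_k(u)\\
&=\tr(\bP)\big(\br_k\He\bQ(t)\bS\bQ(u)\br_k-X_{k,M}\big)\\
&\simeq\tr(\bP)\,\overline b_M ,
\end{align*}
where the last step uses \eqref{eq:resolvent}, \eqref{eq:one3}, and \eqref{eq:divided}.

In the same way, let $\by_i(t)=\bF\He\bQ(t)\be_i$ for $i\le M$. Replacing $\bF$ by $\bF\bU\He$ shows that $(\by_i(t),\by_i(u))$ has a unitarily invariant law. Lemma~\ref{lem:quad}(b), followed by \eqref{eq:resolvent}, \eqref{eq:one1}, and \eqref{eq:divided}, gives
\begin{align*}
Y_M&=\frac1K\sum_{i=1}^M\by_i(t)\He(K\bP)\,\by_i(u)\\
&\simeq\tr(\bP)\,\tfrac1K\tr\big(\bQ(t)\bS\bQ(u)\big)\simeq\tr(\bP)\,c_M .
\end{align*}

\subsection{Equal Arguments and Derivatives}

Fix an outcome for which the bounds of Lemma~\ref{lem:norm} hold and the three limits just proved hold at all rational $t\neq u$. Such outcomes have probability one. The $\ell$th derivative of $\bQ(t)$ is $\ell!\,(-\bS)^\ell\bQ(t)^{\ell+1}$, whose norm is at most $\ell!\,\|\bS\|^\ell$ for $t\ge0$. Hence $X_{k,M}$, $I_{k,M}$, and $Y_M$ are tame along any sequence of indices $k=k(M)$.

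The differences \eqref{eq:errors} are therefore tame, and they tend to zero on a dense subset of $[0,R]^2$. Lemma~\ref{lem:tame} gives uniform convergence of every partial derivative. Since the sequence $k(M)$ is arbitrary, the convergence is also uniform in $k$. This proves Theorem~\ref{th:main}.\hfill$\blacksquare$

\section{Proof of Corollary~\ref{cor:sinr}}\label{app:cor}

If $g(t)=\sum_ng_n(-t)^n$, then
\[
\Delta g=\sum_{\ell,m\ge0}g_{\ell+m+1}(-t)^\ell(-u)^m .
\]
Also, $\bI-\bT=s\bPhi\bT$ gives $\frac1K\tr(\bT)=\frac MK-t\eta$. Together with \eqref{eq:divided}, this proves \eqref{eq:hankel}.

Next, expand \eqref{eq:betac} in powers of $tu\Gamma_2$ and insert \eqref{eq:Gamma}. Only the first $J$ powers affect $\tB$ and $\tC$. Their contributions to $\overline b_M$ and $c_M$ are nonnegative combinations of products $g(t)g(u)$ with $g$ real, and each $\langle g(t)g(u)\rangle$ is positive semidefinite. Since $\phi_1>0$, the expansion of $c_M$ contains $g(t)=t^j\psi_1(t)^{j+1}$ with positive weight for $j=0,\ldots,J-1$. These functions vanish at zero to order exactly $j$, so their coefficient vectors span $\mathbb{R}^J$. Hence $\tC$ is positive definite.

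The entrywise limits are Theorem~\ref{th:main} at $t=u=0$. The last claims follow from \eqref{eq:sinr}, because $\tA$, $\tB$, and $\tC$ are bounded, real, and symmetric, and the denominators of $\mathrm{SINR}_k$ and $\gamma_k$ are at least $\sigma^2$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:opt}}\label{app:opt}

As in \cite{MKBD}, the constraint \eqref{eq:budget} turns the objective into a Rayleigh quotient:
\[
\gamma_k(\bw)=\frac{Kp_k}{\tr(\bP)}\,\frac{\bw\He\tA\bw}{\bw\He\bOm\bw}.
\]
The last factor is scale invariant and attains its maximum $\lambda_{\max}$ at $\bOm^{-\frac12}\ba$. Since $\tC$ is positive definite, this vector can be rescaled to satisfy \eqref{eq:budget}, which gives $\bw_{\rm opt}$. Finally, $\tA=(1-\tau^2)\bet\bet\Tp$ with $\eta_0=\frac1K\tr(\bPhi)>0$. We may thus take $\ba$ proportional to $\bOm^{-\frac12}\bet$, with eigenvalue $(1-\tau^2)\bet\Tp\bOm^{-1}\bet$.\hfill$\blacksquare$

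\end{document}
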